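\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{The $O(G)$ conjecture over double edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $O(G)$ conjecture of Ashley, Marcus and Tuncel says that a strongly
connected graph $G$ has a unique minimal synchronizing factor. MacDonald's
bunchy factor conjecture strengthens it. We prove both when every double edge
of the minimal right-resolving factor $M(G)$ either has at most three states
splitting over it, or is removable, meaning that some state of $G$ remains
reachable from all the others after the edges over it are deleted. We also
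prove both when some state of $M(G)$ has at most eight preimages. The
conjectures remain open in general, but we reduce them to the bunchy factor
conjecture for a single two-state graph $M(G)$. The main tool is the linear
span of the minimal images of a right resolver.
\end{abstract}

\maketitle

\section{Introduction}

Every strongly connected graph $G$ has exactly one minimal right-resolving
factor $M(G)$. The map onto $M(G)$ is not unique, and different choices can
induce factor codes of different degrees. Here is the smallest example.

Let $G$ have states $0,1$ and one edge from $i$ to $j$ for all $i,j$. Then
$M(G)$ has one state and two loops. Coloring the edge from $i$ to $j$ by
$i+j \pmod 2$ gives a code of degree two. Exchanging the two colors at the
state $1$ gives a code of degree one.

Right resolvers of degree one are called synchronizing. In their
classification of one-sided Markov chains, Ashley, Marcus and Tuncel asked
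whether $G$ also has a unique minimal synchronizing factor $O(G)$
\cite[Question 4.6]{AMT}. This is the \emph{$O(G)$ conjecture}. It implies the
road coloring conjecture of Adler, Goodwyn and Weiss \cite{AGW}, which was
later proved by Trahtman \cite{Tr}. MacDonald \cite{Mac} proposed the
stronger \emph{bunchy factor conjecture}: $G$ has a synchronizing factor in
which no state has two different followers over the same state of $M(G)$.

MacDonald proved both conjectures when each state of $M(G)$ has only one
follower, and for almost bunchy graphs. Morrison \cite{Mor} extended the
latter result to weakly almost bunchy graphs. He also proved the bunchy factor
conjecture for bi-resolving graphs, following Kari's treatment of Eulerian
graphs \cite{Kari}.

Call a pair of states $(I,J)$ of $M(G)$ a \emph{double edge} if exactly two
edges lead from $I$ to $J$. A state over $I$ \emph{splits} over $(I,J)$ if it
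has two different followers over $J$. The double edge is \emph{removable} if,
after all edges of $G$ over it are deleted, some state can still be reached
from every state. We prove both conjectures for $G$ in each of the following
cases (Theorem~\ref{thm:main}):
\begin{enumerate}
\item every double edge is removable or has at most three states splitting
over it;
\item some state of $M(G)$ has at most eight preimages.
\end{enumerate}
Case (1) allows any number of states to split over a removable double edge,
and imposes nothing on edges of other multiplicities. It contains the weakly
almost bunchy graphs, in which at most one state splits over each double edge.
Case (2), together with the road coloring theorem, covers all graphs with at
most $17$ states.

The minimal images of a coloring are analogous to Yoo's degree joining \cite{Yoo}, which carries all
preimages of a typical point as one separated tuple, and whose margins average
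to a canonical lift. We take the linear span of these images, which we call
tuples. The span depends on the coloring, but suitable averages of
tuples do not. These averages let us compare different colorings.

We do not settle either conjecture in full. Our results show that a minimal
counterexample to the bunchy factor conjecture must have
\begin{enumerate}
\item a double edge that is not removable and over which at least four states
split, and
\item at least nine states over every state of $M(G)$.
\end{enumerate}
In the last section we show that if there is any counterexample, then there is
one for which $M(G)$ has adjacency matrix
$\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$.

\section{Background}

Graphs are finite and directed, and may have loops and parallel edges.
Isomorphic graphs are identified. Throughout, $G$ is strongly connected and
has at least one edge. A \emph{cycle at $I$} is any path from $I$ to $I$,
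possibly empty. Maps act on the right.

A \emph{right resolver} $\Phi:G\to H$ is a surjective homomorphism that maps
the edges leaving each state $p$ bijectively onto the edges leaving $\Phi(p)$.
We write $V_I$ for the set of states over a state $I$ of $H$. If $p\in V_I$
and $u$ is a path from $I$, then $p\cdot u$ is the end of the unique lift of
$u$ starting at $p$. Two distinct states $p,q\in V_I$ form a \emph{stable
pair} if every path $u$ from $I$ has an extension $uu'$ with
$p\cdot uu'=q\cdot uu'$. This notion comes from \cite{CKK}. The map $\Phi$ is
\emph{synchronizing} if any two distinct states in the same fiber form a
stable pair, and $H$ is then a \emph{synchronizing factor} of $G$. We call a
graph \emph{$S$-minimal} if it has no synchronizing factor other than itself.

We will use the following results.

\begin{theorem}[Theorem 3.2 and Corollary 3.3 in \cite{AMT}]\label{thm:M}
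There is a unique graph $M(G)$ that is minimal among the images of $G$ under
right resolvers. All right resolvers $G\to M(G)$ agree on states.
\end{theorem}

A \emph{coloring} of $G$ is a right resolver $G\to M(G)$. To choose a coloring
is to choose, for all $I,J$ and each $p\in V_I$, a bijection between the edges
from $p$ into $V_J$ and the edges from $I$ to $J$. The graph $G$ is
\emph{bunchy} if no state splits over any pair $(I,J)$ of states of $M(G)$.

\begin{theorem}[Section 3.1 of \cite{Mac}]\label{thm:quotient}
A composition of synchronizing right resolvers is synchronizing. If some right
resolver on $G$ has a stable pair, then $G$ has a synchronizing factor with
fewer states.
\end{theorem}

\begin{theorem}[\cite{Mac}; see Theorem 3.3 in \cite{Mor}]\label{thm:unique}
At most one $S$-minimal synchronizing factor of $G$ is bunchy.
\end{theorem}

\begin{theorem}[Road coloring theorem \cite{Tr,BP}]\label{thm:road}
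If $G$ has constant out-degree, then it has a synchronizing factor in which
each state has only one follower.
\end{theorem}

\section{Degree joinings}

Let $\Phi:G\to H$ be a right resolver. Its \emph{degree} $d$ is the least size
of a set of the form $V_I\cdot u$. A set of this form with $d$ elements will
be called a \emph{tuple}. These are the minimal images of \cite{Mac}. A path
from $I$ maps each tuple in $V_I$ bijectively onto a tuple. Since $G$ is
strongly connected, every state lies in a tuple.

Under the factor code induced by $\Phi$, the $d$ preimages of a doubly
transitive point occupy a tuple at each time. So the tuples are the sets of
states seen by a degree joining, in the sense of \cite{Yoo}, over a fully
supported ergodic measure. We need only the tuples.

Let $e_p$ be the unit vector at $p$, and let $\one_U=\sum_{p\in U}e_p$. A path
$u$ from $I$ acts linearly by $e_pu=e_{p\cdot u}$ for $p\in V_I$ and $e_pu=0$
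otherwise.

\begin{definition}
The \emph{joining space} $W_\Phi$ is the real span of the vectors $\one_U$,
where $U$ runs over all tuples.
\end{definition}

The joining space is invariant under all paths and under restriction to a
fiber. The next lemma is a linear form of the usual test for stability
\cite{Tr,Mac}.

\begin{lemma}\label{lem:stable}
If $p,q\in V_I$ are distinct and $e_p-e_q\in W_\Phi$, then $p,q$ form a stable
pair.
\end{lemma}
\begin{proof}
Any path from $I$ extends to a path $u$ for which $U=V_I\cdot u$ is a tuple.
This path maps every tuple in $V_I$ bijectively onto $U$. Hence
$e_{p\cdot u}-e_{q\cdot u}$ is a multiple of $\one_U$. Its coordinates sum to
zero, so it is zero.
\end{proof}

Let $\pi$ be the stationary distribution of the walk on $G$ that chooses an
outgoing edge uniformly. It is strictly positive and does not depend on
$\Phi$. The following lemma corresponds to the fact that the margins of a
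degree joining average to the canonical lift. The use of such weights in road
coloring goes back to Friedman \cite{Fr}.

\begin{lemma}\label{lem:pi}
We have $\pi\in W_\Phi$.
\end{lemma}
\begin{proof}
The transition matrix $P$ of the walk is a linear combination of the actions
of the edges of $H$, so it preserves $W_\Phi$. For a tuple $U$, the Ces\`aro
averages of $\one_UP^n$ converge to $d\pi$.
\end{proof}

Let $a,b$ be distinct edges of $H$ from $I$ to $J$. To \emph{switch} at
$v\in V_I$ is to exchange the images of the two edges leaving $v$ that are
mapped to $a$ and $b$. The result is again a right resolver.

\begin{lemma}\label{lem:sum}
Let $\Phi'$ be obtained from $\Phi$ by switching at $v$, and let
$\delta=e_{v\cdot a}-e_{v\cdot b}$. Then $W_\Phi+W_{\Phi'}$ contains
$\delta u$ for every path $u$, acting through $\Phi$.
\end{lemma}
\begin{proof}
The images of $\pi$ under the two actions of $a$ differ by $\pi_v\delta$. By
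Lemma~\ref{lem:pi}, the sum therefore contains $\delta$. The two actions of
any edge on any vector differ by a multiple of $\delta$, so the sum is
invariant under both actions.
\end{proof}

\section{Switching at one state}

In two situations, Lemma~\ref{lem:sum} is already enough to produce a stable
pair.

\begin{theorem}\label{thm:three}
Suppose that at least one and at most three states split over a double edge
$(I,J)$ of $M(G)$. Then some coloring of $G$ has a stable pair.
\end{theorem}
\begin{proof}
Let $a,b$ be the two edges and let $A$ be the set of states that split. Take a
coloring $\Phi$ and a state $v\in A$, and obtain $\Phi'$ by switching at $v$.
Suppose that neither coloring has a stable pair.

Let $E\subset\R^A$ be the projection of $W_\Phi$. For $z\in W_\Phi$ we have
\[
za-zb=\sum_{p\in A}z_p\,(e_{p\cdot a}-e_{p\cdot b})\in W_\Phi .
\]
By Lemma~\ref{lem:stable}, $E$ contains none of the vectors $e_p$. It is
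spanned by zero-one vectors and contains the positive vector $\pi|_A$. As
$|A|\le3$, there are only two possibilities:
\begin{enumerate}
\item $|A|\ge2$ and $E$ is the line of constant vectors;
\item $A=\{p,q,r\}$ and $E$ is the plane $z_p=z_q+z_r$.
\end{enumerate}
A positive vector lies in at most one of these subspaces, so $W_{\Phi'}$ has
the same projection $E$. Hence there is a linear form $\lambda$ that vanishes
on $W_\Phi+W_{\Phi'}$, has coefficient $1$ at some state $p$, and has
coefficients $\le0$ at all other states.

The states $x=v\cdot a$ and $y=v\cdot b$ do not form a stable pair, so some
path has no extension merging them. Extend it to a path $u$ with
$x\cdot u=p$. Then $y\cdot u\ne p$, and so
$\lambda(e_{x\cdot u}-e_{y\cdot u})\ge1$. This contradicts
Lemma~\ref{lem:sum}.
\end{proof}

\begin{theorem}\label{thm:eight}
Suppose that $G$ is not bunchy and that some state of $M(G)$ has at most eight
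preimages. Then some right resolver on $G$ has a stable pair.
\end{theorem}
\begin{proof}
Take a coloring, parallel edges $a,b$ of $M(G)$, and a state $v$ for which
$x=v\cdot a$ and $y=v\cdot b$ differ. The equivalence relation generated by
the pairs $(x\cdot u,y\cdot u)$ is preserved by all paths. Let $H$ be the
quotient graph: its states are the classes $[p]$, and it has an edge from
$[p]$ to $[p\cdot c]$ for each color $c$ available at $p$. The quotient map
$\Psi:G\to H$ is a right resolver. The edges $a,b$ leaving $[v]$ are parallel
in $H$, so we can switch at $v$ to obtain $\Psi':G\to H$. Suppose that neither
$\Psi$ nor $\Psi'$ has a stable pair.

Choose a class $X$ of size $s\le8$. By Lemma~\ref{lem:sum} and the definition
of the relation, $W_\Psi+W_{\Psi'}$ contains $e_p-e_q$ for all $p,q\in X$.
Both summands contain $\pi|_X$. Hence their restrictions to $X$ together span
$\R^X$ and have a nonzero intersection. One of these restrictions, say $W$,
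satisfies
\[
2\dim W\ge s+1 .
\]
We work with the corresponding right resolver, and let $d$ be its degree.

If $d=1$, then $x,y$ form a stable pair. If $d=2$, then distinct tuples are
disjoint by Lemma~\ref{lem:stable}, and $\dim W\le s/2$. So $d\ge3$.

Whenever $X\cdot u$ is a tuple, the map $p\mapsto p\cdot u$ partitions $X$
into $d$ sets, each meeting every tuple in $X$ exactly once. Let $K$ be the
span of the indicator functions of all these sets, and let $\kappa=\dim K$.
Each element of $K$ has the same sum over all tuples in $X$, so it annihilates
the vectors of $W$ with coordinate sum zero. Thus $\kappa\le s+1-\dim W$, which
gives $2\kappa-1\le s$ and $\kappa\le4$.

Since there is no stable pair, $K$ separates the points of $X$. It has a basis
consisting of the $d$ indicators of one partition and $\kappa-d$ other
indicators. Therefore
\[
2\kappa-1\le s\le d\,2^{\kappa-d}.
\]
This is impossible when $3\le d\le\kappa\le4$.
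\end{proof}

\section{Graphs of out-degree two}

For removable double edges we will switch at many states at once. This section
supplies the combinatorics.

A \emph{binary graph} on a finite set $X$ assigns to each $x$ an unordered
pair $F(x)$ of followers in $X$, with repetition allowed. The point $x$ is
\emph{split} if its two followers differ. Distinct points $x,x'$ are
\emph{twins} if $F(x)=F(x')$. The graph is \emph{essential} if every point is
a follower of some point. An \emph{orientation} is a pair of maps
$f,g:X\to X$ with $F(x)=\{xf,xg\}$ for all $x$. Switching at $x$ exchanges
$xf$ and $xg$.

The \emph{level} of $x$ under a map $f$ is the least $j\ge0$ for which $xf^j$
is periodic. The points $x,xf,\dots,xf^{j-1}$ form the \emph{tail} of $x$. The
\emph{height} of $f$ is the largest level. We call $f$ \emph{sharp} if its
height $L$ is positive and $xf^{L-1}$ is the same point for all $x$ of level
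$L$.

The first lemma is a combinatorial form of the interlacing of Jordan blocks
under a perturbation of rank one \cite{Th}.

\begin{lemma}\label{lem:interlace}
Suppose that $f$ and $f'$ differ only at a point $q$, and that $f'$ has
greater height than $f$. Then $f'$ is sharp.
\end{lemma}
\begin{proof}
Let $L$ be the height of $f'$. If $f'$ is not sharp, it has two tails of $L$
points, ending at distinct points $\alpha$ and $\beta$. They are disjoint, so
we may assume that the first avoids $q$. It is then also a path of $f$, and
$\alpha$ is $f$-periodic because $f$ has height less than $L$.

The $f$-cycle through $\alpha$ is not an $f'$-cycle, so it contains $q$.
Following it from $\alpha$ to $q$, we see that $q$ is $f'$-periodic. Hence the
second tail also avoids $q$, and $\beta$ lies on the same $f$-cycle. The part
of this cycle from $qf$ to $q$ is a path of $f'$ containing $\alpha$ and
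$\beta$. This is impossible, since both have level one under $f'$.
\end{proof}

The next lemma is Trahtman's \cite{Tr} when the graph is strongly connected.
We adapt his extremal argument.

\begin{lemma}\label{lem:sharp}
An essential binary graph with a split point and no twins has an orientation
$(f,g)$ in which $f$ is sharp.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:interlace}, $f$ has the same height $L$ in all
orientations. Switching a permutation at a split point destroys injectivity,
so $L\ge1$. Choose an orientation in which $f$ has as many periodic points as
possible. Let $x$ have level $L$, let $r=xf^L$, and let $z$ be the predecessor
of $r$ on its cycle $Z$.

We claim that $z$ is not split. Otherwise, switch at $z$. If $r$ is no longer
periodic, then $x$ now has level greater than $L$. If $r$ is still periodic,
then its new cycle strictly contains $Z$ and the other cycles are unchanged.
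Both conclusions are impossible, and the claim follows.

Choose $q$ with $x\in F(q)$. Then $qf\ne x$, since $x$ has the largest level.
Switch at $q$ to obtain $f'$, so that $qf'=x$. If $q$ were not on the
$f$-orbit of $x$, it would have level $L+1$ under $f'$. If $q$ were on the tail
of $x$, then $f'$ would have all the cycles of $f$ and one more. So $q\in Z$.

Let $k$ be the number of points passed on $Z$ after leaving $q$ and before
next reaching $r$. Under $f'$ these $k$ points form a tail, and the tail of
$x$ takes their place in the cycle. Maximality gives $k\ge L$, and the height
of $f'$ gives $k\le L$. So $f'$ also has the largest possible number of
periodic points, and $qf$ has level $L$ and enters its $f'$-cycle at $r$. The
claim, applied to $f'$, shows that $xf^{L-1}$ is not split. But then $z$ and
$xf^{L-1}$ are twins.
\end{proof}

Identifying two twins gives a smaller binary graph, which is essential if the
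original one is. Suppose that $\bar Y$ is obtained from $Y$ by $n$ such merges.
Any orientation of $\bar Y$ can be lifted one merge at a time, orienting the
two twins alike. In the lifted orientation, every word of length $n$ in $f,g$
is constant on each fiber of $Y\to\bar Y$. This has the following consequence.
\begin{enumerate}
\item[($*$)] Suppose that $z\in\R^Y$ projects to a nonzero multiple of
$e_\alpha-e_\beta$, and that $t$ is a word of length $n$ with
$\alpha t\ne\beta t$ in $\bar Y$. Then $zt$ is a nonzero multiple of $e_p-e_q$
for some $p\ne q$.
\end{enumerate}

\begin{lemma}\label{lem:odd}
Let $F$ be a binary graph on $X$. Suppose that $F(v)=\{v,y\}$ with $y\ne v$,
and that the number of points $x$ with $F(x)=\{v,y\}$ is odd. Then there is an
orientation $(f,g)$ such that the smallest subspace $W\subset\R^X$ containing
$\one_X$ and invariant under $f,g$ contains $e_p-e_q$ for some $p\ne q$.
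\end{lemma}
\begin{proof}
Let $N=|X|$ and let $Y$ be the set of ends of paths of length $N$. This set is
closed under taking followers, carries an essential binary graph, and contains
$v$ and $y$. The vector $z=\one_X(f+g)^N$ lies in $W$, is nonnegative, and has
support $Y$. Merge twins in $Y$ until none remain, and call the result
$\bar Y$. Orientations of quotients of $Y$ will be lifted as above and
extended arbitrarily to $X$.

\emph{Case 1: $\bar Y$ has a split point.}
By Lemma~\ref{lem:sharp}, we can orient $\bar Y$ so that $f$ is sharp, of
height $L$. Let $m>0$ be a multiple of all its periods. The maps $f^{L-1}$ and
$f^{L-1+m}$ on $\bar Y$ agree except at the points of level $L$. There they
take two distinct constant values $\alpha$ and $\beta$. Thus
$z(f^{L-1}-f^{L-1+m})\in W$ projects to a positive multiple of
$e_\alpha-e_\beta$. Since $\bar Y$ has no twins, any two distinct points are
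kept distinct by $f$ or by $g$, and hence by some word of any given length.
Now apply ($*$).

In the remaining cases $\bar Y$ has no split point. Being essential, it is a
disjoint union of cycles, and the image of $v$ is a fixed point. Let
$Q\subset Y$ be the preimage of this fixed point, so that $v,y\in Q$. Both $Q$
and $Y\setminus Q$ are closed under taking followers. Each merge takes place
in one of them and has no effect on the other. Perform all the merges in
$Y\setminus Q$.

\emph{Case 2: $|Q|\ge3$.}
Perform the merges in $Q$ until three points remain. The next merge would
leave two twins in an essential graph, so each would have both as followers.
The three points can therefore be named so that
\[
F(\alpha_1)=F(\alpha_2)=\{\alpha_1,\beta\},\qquad F(\beta)=\{\alpha_2,\beta\}.
\]
Let $f$ fix $\alpha_1$ and $\beta$ and send $\alpha_2$ to $\beta$. On the
partially merged copy of $Y$, the map $f$ is sharp and $g$ is a permutation.
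We conclude as in Case 1, using a power of $g$ in ($*$).

\emph{Case 3: $Q=\{v,y\}$.}
Here $v$ and $y$ are twins. By the parity assumption there is a third point
$x$ with $F(x)=\{v,y\}$, and $x\notin Y$. Let $f$ fix $v$ and $y$, and let $g$
exchange them. The vector $z'=\one_Xf^N\in W$ is supported on $Y$. Switching
at $x$ changes $z'_v-z'_y$ by twice the number of points whose $f$-orbit
contains $x$. So we can arrange that $z'_v\ne z'_y$. Then $z'(f-g)$ projects
to $(z'_v-z'_y)(e_v-e_y)$, and ($*$) applies with a power of $f$.
\end{proof}

A transitive group lets us drop both hypotheses of this lemma.

\begin{theorem}\label{thm:group}
Let $F$ be a binary graph on $X$ with a split point, and let $\Gamma$ be a
transitive permutation group on $X$. There is an orientation $(f,g)$ such that
every subspace containing $\one_X$ and invariant under $f$, $g$ and $\Gamma$
contains $e_p-e_q$ for some $p\ne q$.
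\end{theorem}
\begin{proof}
Suppose first that each pair of distinct points occurs as $F(x)$ an even
number of times. Orient half of its occurrences each way, so that
$\one_Xf=\one_Xg$. Then switch at one split point, as in \cite{Kari}. This
gives $\one_Xf-\one_Xg=2(e_p-e_q)$ with $p\ne q$.

Otherwise some pair $F(v)=\{p,q\}$ with $p\ne q$ occurs an odd number of
times. Choose $\gamma\in\Gamma$ with $p\gamma=v$. Apply Lemma~\ref{lem:odd} to
the binary graph $x\mapsto F(x)\gamma$, whose orientations are the pairs
$(f\gamma,g\gamma)$.
\end{proof}

\section{Removable pairs of edges}

A path in $M(G)$ may use the edges $a,b$ many times, so one switch may alter
its action at many steps. To apply Theorem~\ref{thm:group}, we need a path on
which the relevant switches matter at only one step. We find it by locating
the last step at which the outcome is undetermined, a device familiar from
distributed computing \cite{FLP}.

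\begin{theorem}\label{thm:removable}
Let $\Phi$ be a coloring of $G$, and let $a,b$ be edges of $M(G)$ from $I$ to
$J$ such that $p\cdot a\ne p\cdot b$ for some $p\in V_I$. Suppose that, after
all edges colored $a$ or $b$ are deleted, some state can be reached from every
state. Then switching at a suitable subset of $V_I$ gives a coloring with a
stable pair.
\end{theorem}
\begin{proof}
We may assume that $\Phi$ has no stable pair. Call the occurrences of $a$ and
$b$ in a path its \emph{free steps}. Let $p*u$ be the set of all states
$p\cdot u'$, where $u'$ is obtained from $u$ by choosing $a$ or $b$ at each
free step. For a set $Z$, let $Z*u$ be the union of the sets $p*u$ with
$p\in Z$. Switching does not affect these sets. Say that $u$ is \emph{forced
on} $Z$ if $|p*u|=1$ for all $p\in Z$.

\emph{Step 1: a transitive group.}
Among the cycles at $I$ that are forced on $V_I$, choose $\omega$ so that
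$X=V_I\cdot\omega$ is as small as possible. If $u$ is a cycle at $I$ and
$u\omega$ is forced on $X$, then $\omega u\omega$ is forced on $V_I$. By
minimality, $u\omega$ permutes $X$. The permutations obtained in this way are
closed under composition, so they form a group $\Gamma$. Switching does not
change them.

Let $o$ be a state that can be reached from every state without using the
colors $a,b$. We may take $o\in V_I$, because a shortest path from any state
to $V_I$ does not use these colors. For each $x\in X$ there is then a cycle
$u$ at $I$ with no free steps such that $x\cdot u=o$. The path $u\omega$ is
forced on $X$ and sends $x$ to $o\cdot\omega$. Hence $\Gamma$ is transitive.

Let $\Phi'$ be any coloring obtained from $\Phi$ by switching. If
$U\subset V_I$ is a tuple of $\Phi'$, then $U\cdot\omega$ is a tuple contained
in $X$. Summing its images under $\Gamma$ gives
\begin{equation}\label{eq:one}
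\one_X\in W_{\Phi'}.
\end{equation}

\emph{Step 2: a step at which switching can be isolated.}
There is a cycle $w$ at $I$ such that $w\omega$ is not forced on $X$. Indeed,
go from a point of $X$ to a state $p$ with $p\cdot a\ne p\cdot b$, and take
the step $a$. Continue with a path that has no extension merging $p\cdot a$
and $p\cdot b$, and then return to $I$. Choose such a $w$ with as few free
steps as possible.

Consider the factorizations $w\omega=uch$ with $c\in\{a,b\}$ for which the set
\[
P=\{v\in X*u:\ |v*ch|\ge2\}
\]
is nonempty. The first free step gives one. Fix the last one. Its step $c$
lies in $w$, since $\omega$ is forced on $V_I$. Moreover $h$ is forced on
$X*uc$, for otherwise the next free step would give a later factorization.
Thus $P$ consists of the states $v\in X*u$ with $v\cdot ah\ne v\cdot bh$.

Let $u_0$ be a prefix of $u$ that is followed in $u$ by a free step. Then
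\begin{equation}\label{eq:avoid}
(X*u_0)\cap P=\emptyset .
\end{equation}
Otherwise $u_0ch$ would be a cycle ending in $\omega$, not forced on $X$, with
fewer free steps than $w\omega$.

Change the choices at the free steps of $u$ so that $X\cdot u$ meets $P$. By
\eqref{eq:avoid}, switching at states of $P$ does not change the map
$x\mapsto x\cdot u$ on $X$. The cycle $u$ has fewer free steps than $w$, so
$u\omega$ is forced on $X$ and permutes it. In particular $x\mapsto x\cdot u$
is injective on $X$.

\emph{Step 3: conclusion.}
Define a binary graph on $X$ by
\[
F(x)=\{x\cdot uah,\ x\cdot ubh\}.
\]
Its split points are the $x$ with $x\cdot u\in P$, and there is at least one.
Switching the coloring at such a state $x\cdot u$ changes neither the action
of $u$ on $X$ nor that of $h$ on $X*uc$. So it exchanges the values of $uah$
and $ubh$ at $x$, and at no other point of $X$. Every orientation $(f,g)$ of
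$F$ is therefore the action of $(uah,ubh)$ for some coloring $\Phi'$ obtained
by switching within $P$.

Take the orientation given by Theorem~\ref{thm:group}. The subspace
$W_{\Phi'}\cap\R^X$ is invariant under $f$, $g$ and $\Gamma$, and contains
$\one_X$ by \eqref{eq:one}. Hence it contains $e_p-e_q$ for some $p\ne q$, and
Lemma~\ref{lem:stable} finishes the proof.
\end{proof}

When there is a third parallel edge, the reachability hypothesis can always be
arranged.

\begin{corollary}\label{cor:third}
Suppose that a state $v$ splits over $(I,J)$, and that $(I,J)$ either is a
removable double edge or has at least three edges. Then some coloring of $G$
has a stable pair.
\end{corollary}
\begin{proof}
The first case is Theorem~\ref{thm:removable}. In the second, let $a,b,c$ be
distinct edges from $I$ to $J$. Choose a spanning tree of $G$ directed towards
$v$. It contains one edge leaving each state other than $v$, and none leaving
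$v$. So there is a coloring in which all tree edges over $(I,J)$ have color
$c$ and $v\cdot a\ne v\cdot b$. Theorem~\ref{thm:removable} applies to it.
\end{proof}

\section{Synchronizing factors}

\begin{theorem}\label{thm:main}
Let $G$ be a strongly connected graph satisfying one of the following
conditions.
\begin{enumerate}
\item Every double edge of $M(G)$ is removable or has at most three states of
$G$ splitting over it.
\item Some state of $M(G)$ has at most eight preimages in $G$.
\end{enumerate}
Then $G$ has exactly one $S$-minimal synchronizing factor $O(G)$, and $O(G)$
is bunchy.
\end{theorem}
\begin{proof}
Let $\Psi:G\to H$ be synchronizing, with $H$ $S$-minimal. Such an $H$ exists
because $G$ is finite. By Theorem~\ref{thm:M}, $M(H)=M(G)$ and $\Psi$ maps each
fiber onto the corresponding fiber. If a state of $H$ splits over $(I,J)$, so
does each of its preimages. If a path in $G$ avoids the edges over $(I,J)$, so
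does its image. Hence $H$ satisfies the same condition as $G$.

If $H$ were not bunchy, some right resolver on $H$ would have a stable pair.
This follows from Theorem~\ref{thm:three} and Corollary~\ref{cor:third} under
(1), and from Theorem~\ref{thm:eight} under (2). That contradicts
Theorem~\ref{thm:quotient}. So every $S$-minimal synchronizing factor is
bunchy, and uniqueness follows from Theorem~\ref{thm:unique}.
\end{proof}

\begin{corollary}
Both conjectures hold for all strongly connected graphs with at most $17$
states.
\end{corollary}
\begin{proof}
If $M(G)$ has at least two states, then condition (2) holds. Otherwise every
synchronizing factor of $G$ has constant out-degree, and the $S$-minimal ones
are bunchy by Theorem~\ref{thm:road}. Apply Theorem~\ref{thm:unique}.
\end{proof}

\section{Examples}

Let $M_0$ be the graph with adjacency matrix
$\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$. It is minimal,
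since its two states have different out-degrees.

\begin{example}\label{ex:family}
Take a binary graph $F$ on a set $Z$ and a map $\tau:Z\to Z$. Let $G(F,\tau)$
have the states $Z$ together with a second copy $\{z^*:z\in Z\}$. Give $z$ two
edges to the points of $F(z)$ and one edge to $z^*$, and give $z^*$ one edge
to $z\tau$. Assume that this graph is strongly connected. Its minimal factor
is $M_0$, and its colorings correspond to the orientations of $F$, up to
exchanging parallel edges.

The double edge is removable exactly when $\tau$ has a single cycle. In that
case both conjectures hold for $G(F,\tau)$, whatever $F$ may be.
\end{example}

\begin{example}
Let $Z=\Z/2n\Z$ and $z\tau=z+1$. Let $f,g$ be any maps that commute with
$z\mapsto z+n$, and put $F(z)=\{zf,zg\}$. The coloring given by $(f,g)$ never
merges $z$ with $z+n$, so it has degree at least two. For most choices of
$f,g$, many states split and the in-degrees are unequal. Theorem~\ref{thm:main}
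applies to every choice.
\end{example}

\section{The remaining case}

The graphs of Example~\ref{ex:family} in which $\tau$ has several cycles
contain all of the remaining difficulty.

\begin{theorem}
If every strongly connected graph $G$ with $M(G)=M_0$ has a bunchy
synchronizing factor, then both conjectures hold for all strongly connected
graphs.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:unique}, it suffices to show that every $S$-minimal graph
$G$ is bunchy. Suppose that $G$ is not. No coloring of $G$ has a stable pair,
so by Corollary~\ref{cor:third} some state $v$ splits over a double edge
$(I,J)$. Call its edges $a,b$ and fix a coloring. Let $Y$ be the set of
followers of $V_I$ in $V_J$. Let $s_1,\dots,s_k:Y\to V_I$ be the maps induced
by paths from $J$ to $I$ that avoid $a$ and $b$. On the disjoint union
$Z=V_I\sqcup(Y\times\Z/k\Z)$, define
\begin{align*}
F(p)&=\{(p\cdot a,1),\,(p\cdot b,1)\}, & p\tau&=p,\\
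F(y,i)&=\{ys_i,\,ys_i\}, & (y,i)\tau&=(y,i+1).
\end{align*}
Every path from $J$ to $I$ acts on $Y$ as an alternating product
$s_{i_1}c_2s_{i_2}\cdots c_\ell s_{i_\ell}$ with each $c_j\in\{a,b\}$. It
follows that $G'=G(F,\tau)$ is strongly connected.

By assumption there is a synchronizing right resolver $\Psi:G'\to H$ with $H$
bunchy. It identifies the two points $(v\cdot a,1)$ and $(v\cdot b,1)$ of
$F(v)$, so they form a stable pair for $\Psi$. Paths of $M_0$ lift to $H$, so
they also form a stable pair for the coloring $\Phi'$ obtained by composing
$\Psi$ with a coloring of $H$. Switch the coloring of $G$ so that $a$ and $b$
agree with the orientation of $F$ given by $\Phi'$.

Take any path from $J$ in $M(G)$ and extend it to end at $I$. Its action
$Y\to V_I$ is also the action $Y\times\{1\}\to V_I$ of a cycle in $M_0$. Extend
this cycle until it merges our pair, and then until the common image lies in
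$V_I$. The added part acts on $V_I$ as a product of maps $cs_i$ with
$c\in\{a,b\}$, which is the action of a cycle at $I$ in $M(G)$. Thus
$v\cdot a$ and $v\cdot b$ form a stable pair in $G$, a contradiction.
\end{proof}

When $\tau$ has several cycles, the group $\Gamma$ in the proof of
Theorem~\ref{thm:removable} need not be transitive. We do not know how to
replace Theorem~\ref{thm:group} in that case.

\end{document}
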